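\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Singular optimal play in Knock~'em Down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fill and Wilson proved that optimal strategies for continuous two-player Knock~'em Down with $k\ge3$ bins have square-integrable marginal densities. They conjectured that these strategies have $(k-1)$-dimensional support and are absolutely continuous. We show that for every die the marginal densities are bounded, are discontinuous, and have $L^2$ modulus of continuity of exact order $\sqrt h$. We then disprove both parts of the conjecture for all large $k$. With a fair die, optimal play puts all but $o(1)$ of its mass on a set of dimension less than $k-1$. If four faces are made suitably lighter, the whole support has dimension less than $k-1$.
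\end{abstract}

\section{Introduction}

\subsection{The game}

Two players secretly distribute equal numbers of tokens among $k$ bins. A die showing face $i$ with probability $p_i>0$ is then rolled again and again. Each time face $i$ appears, each player removes a token from bin $i$ if there is one. The first player to run out of tokens wins.

As the number of tokens grows, the game has a continuous limit, introduced by Fill and Wilson~\cite{FW}. An \emph{allocation} in the limit game is a point of $H=\{x\in\R^k:\sum_i x_i=0\}$. Bin $i$ is cleared at time $x_i/p_i+Z_i/\sqrt{p_i}$, where the $Z_i$ are independent standard normal variables shared by the players. The player with the smaller value of
\[
T_x=\max_i\Big(\frac{x_i}{p_i}+\frac{Z_i}{\sqrt{p_i}}\Big)
\]
wins, and a coin decides ties. A probability measure on $H$ is an \emph{optimal strategy} if it wins with probability at least $1/2$ against every allocation. We assume $k\ge3$ throughout.

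\subsection{How smooth is optimal play?}

The finite game was studied by Benjamin, Fluet and Huber~\cite{BF,BFH}. Fill and Wilson showed that the continuous game has an optimal strategy, and that every marginal of every optimal strategy has a density in $L^2$ \cite[Theorems 3.1 and 2.5]{FW}. The support therefore has Hausdorff dimension at least~$1$. They conjectured that the dimension is $k-1$, and further that optimal strategies are absolutely continuous on $H$ \cite[Sections 2 and 5]{FW}. We know of no later work on these questions. We prove three results.

\begin{itemize}
\item For every die, each marginal density $f$ is bounded and $\|f(\cdot+h)-f\|_2\asymp\sqrt h$ as $h\downarrow0$. It is never continuous (Theorem~\ref{T:marg}).
\item For the fair die with $k$ large, no optimal strategy is absolutely continuous. The mass of the absolutely continuous part tends to $0$ as $k\to\infty$ (Theorem~\ref{T:fair}).
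\item For the die with probabilities proportional to $(\frac14,\frac14,\frac19,\frac19,1,\dots,1)$ and $k$ large, the support of every optimal strategy has Hausdorff dimension less than $k-1$ (Theorem~\ref{T:dim}).
\end{itemize}

\subsection{Guide to later sections}

Section~\ref{S:marg} treats the marginals. It starts from the $L^2$ theorem of~\cite{FW} and refines the undercutting argument used there. In Section~\ref{S:thick} we derive an identity that holds wherever the support has full dimension. The idea that mixed derivatives of a cost restrict the dimension of an optimizer is familiar from optimal transport; see Pass~\cite{Pass}. Here we need mixed differences of high order. In Section~\ref{S:many} we solve the limit game as $k\to\infty$, in which a player chooses a distribution with prescribed mean, as in the General Lotto game~\cite{Myerson,Hart}. Sections~\ref{S:fair} and~\ref{S:dim} contain the two counterexamples, and Section~\ref{S:open} records what remains open.

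\section{Sharp regularity of the marginals}\label{S:marg}

The goal of this section is Theorem~\ref{T:marg}. Fix an optimal strategy $\alpha$, with support $S$, marginals $\alpha_i$ and marginal densities $f_i\in L^2$. For $m\in\R^k$ let $I_m$ be the last bin cleared, and put $P_i(m)=\Pr[I_m=i]$. Write $x\vee y$ for the coordinatewise maximum. As the marginals have no atoms, the probability that $y\in\R^k$ loses to $\alpha$ is
\[
W(y)=\int L(x,y)\,\alpha(dx),\qquad L(x,y)=\sum_l\one[y_l>x_l]\,P_l(x\vee y),
\]
and $W$ is continuous. We have $W\ge\frac12$ on $H$ and $\int W\,d\alpha=\frac12$, so $W=\frac12$ on $S$. Since $W\to1$ at infinity in $H$, the set $S$ is compact.

Let $J$ be a set of three bins. Choose $M,q>0$ such that
\begin{equation}\label{Mq}
\sum_l|\partial_iP_l(m)|\le M,\qquad \sum_l|\partial_i\partial_jP_l(m)|\le M,\qquad P_i(m)\ge q\qquad(i,j\in J)
\end{equation}
whenever $m$ is obtained from some $x\vee y$, with $x,y\in S$, by changing the coordinates in $J$ by at most~$1$. We keep track of $M$ and $q$ for use in Section~\ref{S:dim}. For $0<h<\frac12$ and $i\in J$ define
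\begin{align*}
D_i(y)&=\int\sgn(x_i-y_i)\,\one[|x_i-y_i|<h]\,P_i(x\vee y)\,\alpha(dx),\\
E_i(y)&=D_i(y)+4Mh\big(h+\alpha_i[y_i-h,y_i+h]\big).
\end{align*}

\begin{lemma}\label{L:second}
Let $i,j\in J$ be distinct.
\begin{enumerate}
\item[(a)] $E_i+E_j\ge0$ on $S$.
\item[(b)] $\int|E_i|\,d\alpha\le4Mh^2\big(3+2\sum_{l\in J}\|f_l\|_2^2\big)$.
\item[(c)] $\int\chi(y_i)D_i\,d\alpha\le0$ for every bounded nondecreasing $\chi$. For almost every $s$,
\[
\liminf_{h\downarrow0}\ -\frac1{h^2}\int_{y_i>s}D_i\,d\alpha\ \ge\ \frac q4f_i(s)^2 .
\]
\item[(d)] $\|f_i\|_\infty\le\max(1,144M/q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y\in S$ and $v=h(e_i-e_j)$, where the $e_l$ are the unit vectors. By optimality, $L(x,y+v)+L(x,y-v)-2L(x,y)$ has nonnegative integral in $x$. If $|x_i-y_i|$ and $|x_j-y_j|$ both exceed $h$, no indicator changes, and this second difference is at most $4Mh^2$. For the other $x$, replace $P_l(x\vee(y\pm v))$ by $P_l(x\vee y)$, with total error at most $4Mh$. The second differences of the indicators then integrate to $D_i(y)+D_j(y)$.

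(b) Let $J=\{i,j,l\}$. The identity $2E_i=(E_i+E_j)+(E_i+E_l)-(E_j+E_l)$ and (a) give $|E_i|\le E_i+E_j+E_l$ on $S$. Now use $\int D_i\,d\alpha=0$, which holds by antisymmetry, and $\int\alpha_i[y_i-h,y_i+h]\,d\alpha\le2h\|f_i\|_2^2$.

(c) Exchanging $x$ and $y$ gives
\[
\int\chi(y_i)D_i\,d\alpha=-\frac12\iint|\chi(x_i)-\chi(y_i)|\,\one[|x_i-y_i|<h]\,P_i(x\vee y)\,\alpha(dx)\,\alpha(dy).
\]
For $\chi=\one_{(s,\infty)}$ this is at most $-q\,\alpha_i(s-\frac h2,s)\,\alpha_i(s,s+\frac h2)$. Let $s$ be a Lebesgue point of $f_i$.

(d) We have $-\int_{y_i>s}D_i\,d\alpha=\int_{y_i\le s}D_i\,d\alpha\le\int|E_i|\,d\alpha$. By (b) and (c), $B=\max_{l\in J}\|f_l\|_\infty$ is finite. Since $\|f_l\|_2^2\le B$, they also give $B^2\le16(M/q)(3+6B)$.
\end{proof}

\begin{lemma}\label{L:besov}
$\|f_i(\cdot+h)-f_i\|_2^2=O(h)$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
Take $J\ni i$ and put $A(h)=\sum_{l\in J}\iint\one[|x_l-y_l|<h]\,P_l(x\vee y)\,\alpha(dx)\,\alpha(dy)$. Draw $y$ from $\alpha$, add $2h$ to a uniformly chosen bin of $J$, and subtract $h$ from the other two. If $|x_l-y_l|>2h$ for all $l\in J$, the mean change in $L(x,y)$ is $O(h^2)$, because the displacement has mean zero. The other pairs $(x,y)$ have probability $O(h)$, and for them only the indicators matter, up to an error $O(h)$. Optimality thus gives
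\[
0\le\tfrac16A(2h)-\tfrac13A(h)+O(h^2).
\]
Applying this at $h/2,h/4,\dots$, we get $A(2^{-r}h)/(2^{-r}h)\le A(h)/h+O(h)$ uniformly in $r\ge1$.

Given $Z$, let $v_l(\cdot,Z)\le f_l$ be the density of the measure $B\mapsto\alpha\{x:x_l\in B,\ I_x=l\}$. Since $P_l(x\vee y)=\Pr[I_x=I_y=l]+O(|x_l-y_l|)$,
\[
A(h)=\sum_{l\in J}\int_{-h}^h\langle v_l,v_l(\cdot+u)\rangle\,du+O(h^2),
\]
where the inner product is that of $L^2(ds\times\Pr)$. Letting $r\to\infty$ therefore yields
\[
\int_{-h}^h\|v_i(\cdot+u)-v_i\|^2\,du=O(h^2).
\]
With positive probability $I_x=i$ for all $x\in S$, and then $v_i=f_i$. So $\rho(u)=\|f_i(\cdot+u)-f_i\|_2$ satisfies $\int_0^h\rho^2=O(h^2)$. Finish by averaging $\rho(h)\le\rho(u)+\rho(h-u)$ over $0<u<h$.
\end{proof}

\begin{lemma}\label{L:jump}
Let $a_i=\min\{y_i:y\in S\}$. For some $c>0$ we have $f_i\ge c$ almost everywhere on $(a_i,a_i+c)$.
\end{lemma}

\begin{proof}
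Let $x,y\in S$ with $x_j<y_j$. Then $x_l>y_l$ for some $l$. Consider the event that, for $x\vee y$, bin $l$ is the last of the bins other than $j$ to clear, and bin $j$ clears later by less than $h/p_j$. It has probability at least $c_1h$, uniformly in $x$ and $y$. On this event, lowering $y_j$ by $h$ turns a loss into a win. Hence for $j\ne i$,
\[
0\le W(y+he_i-he_j)-W(y)\le\alpha_i(y_i,y_i+h]+Ch\,\alpha(x_i<y_i)-c_1h\,\alpha(x_j<y_j).
\]
Since $\sum_j\alpha(x_j<y_j)\ge1$, there is an $\eps>0$ such that $\alpha_i(s,s+h]\ge\eps h$ for all $h<\frac12$ and all $s$ in the support of $\alpha_i$ with $\alpha_i(-\infty,s)\le\eps$. No gap in the support can begin at such a point. These points therefore fill an interval starting at $a_i$, on which $f_i\ge\eps$ almost everywhere.
\end{proof}

\begin{theorem}\label{T:marg}
For every die with $k\ge3$ faces, each marginal density $f_i$ of each optimal strategy is bounded and satisfies $\|f_i(\cdot+h)-f_i\|_2\asymp\sqrt h$ as $h\downarrow0$. It has no version continuous on $\R$, and it lies in the Sobolev space $H^s(\R)$ if and only if $s<1/2$.
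\end{theorem}

\begin{proof}
Lemmas~\ref{L:second} and~\ref{L:besov} give the upper bounds. Lemma~\ref{L:jump} gives the discontinuity and the lower bound. For $0<s<1$, membership in $H^s$ means that $\int_0^1\|f_i(\cdot+h)-f_i\|_2^2\,h^{-1-2s}\,dh<\infty$.
\end{proof}

\section{Thick points of the support}\label{S:thick}

Call $y\in S$ \emph{thick} if every neighborhood of $y$ in $S$ has upper Minkowski dimension $k-1$. By taking a finite cover, we see that
\begin{equation}\label{cover}
\text{a compact subset of $S$ with no thick point has upper Minkowski dimension $<k-1$.}
\end{equation}
We now show that mixed differences of $W$ vanish at a thick point, and we express this as a polynomial identity. Fix disjoint pairs of bins $(a^+,a^-)$, $1\le a\le m$, and put $v_a=e_{a^+}-e_{a^-}$. The first lemma is a form of Szemer\'edi's cube lemma~\cite{Sz}.

\begin{lemma}\label{L:cube}
Let $y$ be thick and $\eps>0$. There are $y'\in H$ with $|y'-y|<\eps$ and $h_1,\dots,h_m\in(0,\eps)$ such that $|W-\frac12|\le\eps\prod_ah_a$ at all the points $y'+\sum_{a\in B}h_av_a$, $B\subseteq\{1,\dots,m\}$.
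\end{lemma}

\begin{proof}
Let $A$ be a set of measure $\mu$ in a fixed bounded part of $H$. Take $K=\lceil C/\mu\rceil$ with $C$ large. By inclusion--exclusion, two of the translates $A-(j\eps/K)v_a$, $0\le j<K$, meet in measure at least $c\mu^2$. So $A\cap(A-h_av_a)$ has measure at least $c\mu^2$ for some $h_a\in[c\mu,\eps)$.

Let $\kappa=2^{-m-1}$. For arbitrarily small $\delta$, the $\delta$-neighborhood in $H$ of $\{x\in S:|x-y|<\eps/2\}$ has measure at least $\delta^\kappa$. Start with this set and apply the preceding step for $a=1,\dots,m$. We obtain $2^m$ points of the required form within $\delta$ of $S$, with $\prod_ah_a\ge c\sqrt\delta$ and $c$ independent of $\delta$. The marginal densities are bounded, so $W$ is locally Lipschitz, and $|W-\frac12|=O(\delta)$ at these points.
\end{proof}

Let $G_l(t,u)$ be the probability that bin $l$, holding $u$, is cleared by time $t$. Note that $\partial_tG_l=-p_l\partial_uG_l$. Given $x$, $y$ and numbers $\eta_l\in[0,1]$ indexed by the paired bins, write
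\begin{gather*}
\Psi(t)=\prod_lG_l(t,x_l\vee y_l),\qquad r_l(t)=-\partial_u\log G_l(t,y_l),\qquad d_a=\eta_{a^+}r_{a^+}-\eta_{a^-}r_{a^-},\\
\Pi=\prod_a(1-\sigma d_a),\qquad \Pi_a=\prod_{a'\ne a}(1-\sigma d_{a'}).
\end{gather*}
Let $\mu_0$ be the law of $(x,\eta,T_x)$ restricted to the event $T_y<T_x$, where $x\sim\alpha$ and $\eta_l=\one[x_l<y_l]$.

\begin{lemma}\label{L:identity}
Let $y$ be thick. There are finite measures $\omega_l(dx,d\eta)$, one for each paired bin $l$, such that with $d\mu_l=p_lr_l\Psi\,dt\,d\omega_l$,
\begin{equation}\label{identity}
\int\Pi\,d\mu_0-\sigma\sum_a\int\Pi_a\,d(\mu_{a^+}-\mu_{a^-})=\frac12\qquad\text{for all }\sigma\in\mathbb C .
\end{equation}
They have the following properties.
\begin{enumerate}
\item[(a)] $\omega_l$-almost everywhere, $x\in S$ and $\one[x_j<y_j]\le\eta_j\le\one[x_j\le y_j]$ for all paired $j$.
\item[(b)] The mass $|\omega_l|$ is at most the essential supremum of $f_l$ on any neighborhood of $y_l$.
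\item[(c)] The $x$-marginal of $\omega_l$ is invariant under each permutation of bins that fixes $l$ and preserves $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $y'$ and $h_a$ from Lemma~\ref{L:cube}, and let $\Delta_ag(y')=[g(y'+h_av_a)-g(y')]/h_a$. Apply the operator $\prod_a(1+\sigma\Delta_a)$ to both sides of
\[
1-W(y')=\sum_l\iint\one[x_l>y'_l]\,\partial_tG_l(t,x_l)\prod_{j\ne l}G_j(t,x_j\vee y'_j)\,dt\,\alpha(dx).
\]
As $\eps\to0$, the left side tends to $\frac12$.

For a bin $l$ in pair $a$, let $K_l$ be the interval of length $h_a$ swept out by $y'_l$, and let $\eta_l(x)$ be the fraction of $K_l$ lying above $x_l$. Along a subsequence, the image of $h_a^{-1}\one[x_l\in K_l]\,\alpha(dx)$ under $x\mapsto(x,\eta(x))$ converges weakly. Its limit $\omega_l$ has properties (a)--(c).

The integrand on the right is a product, and $1+\sigma\Delta_a$ acts only on the two factors belonging to pair $a$. Differencing the factors $G_j$ multiplies their product by $1-\sigma d_a$, up to an additive error $O(\eps(1+|t|)^2)$. If $l=a^\pm$, differencing the indicator gives the further term obtained by replacing it with $\mp\sigma h_a^{-1}\one[x_l\in K_l]$. The remaining cross term is bounded and supported on $\{x_l\in K_l\}$. All errors vanish in the limit, since $f_l$ is bounded and $\partial_tG_l$ has Gaussian decay. The main terms converge to the left side of~\eqref{identity}.
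\end{proof}

\section{Dice with many faces}\label{S:many}

Here we find the limiting shape of optimal play when the number of faces grows (Proposition~\ref{P:profile}). From now on the die has $n$ \emph{ordinary} faces of equal probability $p$, and either no other faces or four \emph{light} faces. Face $i$ has probability $\theta_i^2p$, where $\theta_i=1$ for ordinary faces, and the light faces have $\theta_1=\theta_2=\frac12$ and $\theta_3=\theta_4=\frac13$.

All objects depend on $n$, which tends to infinity along an arbitrary sequence. The letters $c,C$ denote positive constants independent of $n$. Averaging an optimal strategy over permutations of the ordinary bins preserves optimality. We let $\alpha$ be any optimal strategy that is invariant under these permutations. To \emph{shuffle} a vector is to permute its ordinary coordinates uniformly at random.

\subsection{Rescaling}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Define $b>0$ by $n\varphi(b)=b$, so that $b^2\sim2\log n$. Replace each coordinate $x_i$ by $bx_i/\sqrt p+\theta_i(1-\theta_i)b^2$, and time $T$ by $b\sqrt p\,T-b^2$. In the new variables
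\[
T_y=\max_i\frac{y_i/\theta_i+\xi_i}{\theta_i},\qquad \xi_i=b(Z_i-b),
\]
and allocations have a fixed sum, which is $O(b^2)$. Sections~\ref{S:marg} and~\ref{S:thick} apply in these variables, with $\theta_i^2$ in place of $p_i$.

The distribution function $G(t)=\Phi(b+t/b)$ of $\xi_i$ satisfies
\begin{equation}\label{G}
nG'(t)=e^{-t-t^2/2b^2}.
\end{equation}
Put $\Lambda=-n\log G$ and $R=-\Lambda'=nG'/G$. With $w=b+t/b$ we have $-(\log R)'=(w+\varphi(w)/\Phi(w))/b$, so
\begin{equation}\label{R}
(1+t/b^2)^+\le-(\log R)'(t)\le(1+t/b^2)^++1/b .
\end{equation}
We will use the following consequences. The functions $n(1-G)$ and $R$ are at most $Ce^{-t}$ and converge locally uniformly to $e^{-t}$. For $t\le b^2$ we have $R\le C\Lambda$, and a bounded change in $t$ changes $R$ and $\Lambda$ by bounded factors. Integrating~\eqref{G} over a unit interval gives
\begin{equation}\label{lower}
\Lambda(-u)\ge n(1-G(-u))\ge e^{(u-1)/3}\qquad(1\le u\le\tfrac43b^2).
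\end{equation}
Together with $\Phi(w)\le e^{-w^2/2}$ for $w\le0$, this shows that $\Lambda(t)\ge ct^2$ for $t\le0$. If at least $n/2$ ordinary coordinates of $y$ exceed $-1$, it follows that
\begin{equation}\label{tail}
\Pr[T_y\le t]\le e^{-c\Lambda(t)}\le e^{-c't^2}\qquad(t\le0).
\end{equation}

\subsection{The limit game}

Let $s_0=1-2\log2$, and let $\cN$ be the compact set of probability measures on $[s_0,1]$ with mean zero. Define
\[
Q(\nu',\nu)=\iint e^{s\vee u}\,\nu'(du)\,\nu(ds),\qquad N(\nu',\nu)=\iint\sgn(s-u)\,e^{s\vee u}\,\nu'(du)\,\nu(ds).
\]
Let $\nu^*\in\cN$ have distribution function $F^*(s)=2e^{(1-s)/2}-e^{1-s}$ on $[s_0,1]$. The function $N^*(s)=N(\nu^*,\delta_s)$ has derivative $e^s(2F^{*\prime}+F^*)$. This equals $0$ below $s_0$, the constant $e$ on $(s_0,1)$, and $e^s$ above $1$. Since $\int N^*d\nu^*=0$,
\begin{equation}\label{Nstar}
N^*(s)\ge e\,s,\quad\text{with equality exactly on }[s_0,1].
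\end{equation}

Let $\nu_y$ be the empirical distribution of the ordinary coordinates of $y$. Call bin $i$ \emph{stray} for $y$ if it is light or $|y_i|>2$. A sequence of vectors $y$ has \emph{profile} $\nu\in\cN$ if $\nu_y\to\nu$ weakly and, for each fixed $t$, all stray bins are cleared by time $t$ with probability tending to~$1$. Every $\nu\in\cN$ is the profile of a sequence of allocations: put $0$ in the light bins and the quantiles of $\nu$, shifted by $o(1)$, in the others. A profile is unaffected by emptying a bounded number of bins (setting them to $-\infty$), or by giving them new values that are bounded above.

\begin{lemma}\label{L:poisson}
Let $x$ and $y$ have profiles $\nu'$ and $\nu$, one of them atomless, and shuffle $x$. With $Q=Q(\nu',\nu)$ and $N=N(\nu',\nu)$, the variable $Qe^{-T_{x\vee y}}$ is asymptotically standard exponential. It is asymptotically independent of the event that $y$ loses, whose probability tends to $\frac12+N/(2Q)$.
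\end{lemma}

\begin{proof}
Only $o(n)$ bins are stray for either vector, and they can be discarded. The empirical distribution of the remaining pairs $(x_i,y_i)$ tends in probability to $\nu'\otimes\nu$, which does not charge the diagonal. Given the shuffle, the points $x_i\vee y_i+\xi_i$ are independent. By~\eqref{G}, those with $y_i>x_i$ and those with $y_i<x_i$ converge, on each half-line $(t,\infty]$, to independent Poisson processes with intensities $\frac12(Q\pm N)e^{-t}\,dt$. Take the largest point.
\end{proof}

\begin{lemma}\label{L:response}
Let $x$ have profile $\nu^*$ and be shuffled. If allocations $y$ lose to $x$ with probability at most $\frac12+o(1)$, then a subsequence of them has a profile.
\end{lemma}

\begin{proof}
As $T_x$ is tight, $\Pr[T_y\le t_0]\ge\frac13$ for some fixed $t_0$ and all large $n$. Hence $y_i/\theta_i\le b^2+O(b)$ for every $i$, and $\sum_i(1-G(t_0-y_i))\le\log3$, where the sum is over ordinary bins. By~\eqref{lower}, $\int e^{s/3}d\nu_y\le C$. Also the mean of $\nu_y$ is at least $-Cb^2/n$. Along a subsequence, $\nu_y$ therefore converges to a probability measure $\nu$ on $\R$ with nonnegative mean.

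Let $y^B$ be $y$ with the light bins and the bins with $|y_i|>B$ emptied, where $\pm B$ are not atoms of $\nu$. Let $\nu^B$ be $\nu$ with its mass outside $[-B,B]$ moved to $-\infty$. Emptying bins can only help, and the proof of Lemma~\ref{L:poisson} applies to $y^B$. So $\int N^*d\nu^B\le0$. Letting $B\to\infty$ gives $\int N^*d\nu\le0$, and~\eqref{Nstar} forces $\nu\in\cN$.

Now take $B=2$ and fix $t$. Since $y^B$ wins with probability $\frac12+o(1)$, the probability that $y^B$ wins and $y$ loses tends to $0$. The event that $y^B$ wins and $T_x\le t$ has a positive limiting probability. Up to probability $o(1)$ it does not depend on the $\xi_i$ of the bins stray for $y$. If it occurs and one of those bins of $y$ is cleared after time $t$, then $y$ loses. So the latter event has probability tending to $0$.
\end{proof}

\begin{lemma}\label{L:unique}
Let $\nu'$ be a random element of $\cN$ such that $\E[N(\nu',\nu)/Q(\nu',\nu)]\ge0$ for all atomless $\nu\in\cN$. Then $\nu'=\nu^*$ almost surely.
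\end{lemma}

\begin{proof}
We begin with an observation. If a member of $\cN$ has distribution function $F$, and $e^{s/2}(dF+F\,ds)$ is a multiple of Lebesgue measure on $(s_0,1)$, then it is $\nu^*$. Indeed, $F$ is then a linear combination of $w=e^{(1-s)/2}$ and $w^2$ on $(s_0,1)$. The condition on the mean gives $F=F^*+d(2w^2-3w)$. From $F(s_0+)\ge0$ we get $d\ge0$, and from $F'(1-)\ge0$ we get $d\le0$.

\emph{Perturbing $\nu^*$.} Let $F$ be the distribution function of $\nu'$. Put $X=1/Q(\nu',\nu^*)\in[1/e,4/e]$, and let $Y=Xe^{s/2}(dF+F\,ds)$, a random measure on $[s_0,1]$. Since $\int_{s_0}^1F=1$,
\begin{equation}\label{moments}
\int e^{s/2}\,dY=eX,\qquad\int e^{-s/2}\,dY=2X .
\end{equation}
For $\psi\in C_c^\infty(s_0,1)$ and small $\eps$ of either sign, $F^*+\eps(e^{-s/2}\psi)'$ is the distribution function of an atomless $\nu\in\cN$. Write $Y(\psi)=\int\psi\,dY$. Integrating by parts and using $N(\nu',\nu^*)=0$, we get
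\[
XQ(\nu',\nu)=1+\eps Y(\psi),\qquad XN(\nu',\nu)=-2\eps Y(\psi').
\]
Expanding the hypothesis in $\eps$ gives
\[
\E Y(\psi')=0,\qquad \mathcal H(\psi):=\E[Y(\psi')Y(\psi)]\ge0 .
\]
By the first relation and the observation, $\E[X\nu']=\E[X]\,\nu^*$. Thus $\E Y$ is a multiple of Lebesgue measure on $[s_0,1]$, and $\E\nu'[1-h,1]=O(h^2)$. Consequently, as $h\downarrow0$,
\begin{equation}\label{top}
h^{-1}Y(1-h,1)\to\sqrt e\,X\ \text{ in }L^1,\qquad \E[Y(1-h,1)^2]=O(h^2).
\end{equation}

\emph{The form $\mathcal H$ vanishes.} Let $\Sigma=\E[Y\otimes Y]$ and $\lambda=1-s_0$. As $Y$ does not charge the endpoints, $\mathcal H\ge0$ on all $C^1$ functions that vanish there. Take $\psi_j(s)=\sin\gamma_j(s-s_0)$ with $\gamma_j=j\pi/\lambda$. Then
\[
\mathcal H(\psi_j)=\frac{\gamma_j}2\iint\sin\gamma_j(s+t-2s_0)\,\Sigma(ds,dt).
\]
The Fourier series $\sum_{j\ge1}\gamma_j(\gamma_j^2+\frac14)^{-1}\sin\gamma_ju$ converges boundedly on $(0,2\lambda)$ to a positive multiple of $\sinh\frac{\lambda-u}2$. So $\sum_j\mathcal H(\psi_j)/(\gamma_j^2+\frac14)$ is a multiple of
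\[
\iint\sinh\frac{1+s_0-s-t}2\,d\Sigma=\frac12\,\E\Big[\frac e2(2X)^2-\frac2e(eX)^2\Big]=0,
\]
where we used~\eqref{moments}. Every $\psi_j$ is therefore a null vector of the nonnegative form $\mathcal H$. Sine series of test functions converge in $C^1$, so $\mathcal H=0$ on $C_c^\infty(s_0,1)$. By polarization, $(\partial_s+\partial_t)\Sigma=0$ on the open square. In the coordinates $s$ and $u=s-t$, this says that $\Sigma=ds\,\kappa(du)$ for a symmetric measure $\kappa$ on $(-\lambda,\lambda)$.

\emph{Identifying $\kappa$.} The second part of~\eqref{top} shows that $\kappa\{0\}=0$. The first part shows that
\[
\int g\,d\kappa=\sqrt e\;\E\Big[X\int g(1-t)\,Y(dt)\Big]\qquad\text{for }g\in C_c(0,\lambda).
\]
So $\kappa$ has a bounded density, with essential supremum $\bar\kappa$, say. For an interval $A\subset(0,\lambda)$, Cauchy--Schwarz gives $\kappa(A)\le(e\,\E X^2)^{1/2}\,\bar\kappa^{1/2}|A|$. Hence $\bar\kappa\le e\,\E X^2$. On the other hand, by~\eqref{moments},
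\[
e^2\,\E X^2=\iint e^{(s+t)/2}\,d\Sigma\le\bar\kappa\Big(\int_{s_0}^1e^{s/2}\,ds\Big)^2=e\bar\kappa .
\]
Equality must hold, so $\Sigma$ is a multiple of Lebesgue measure. Then $\E[Y(\psi')^2]=0$ for every test function $\psi$, and $Y$ is almost surely a multiple of Lebesgue measure. The observation completes the proof.
\end{proof}

\begin{proposition}\label{P:profile}
\begin{enumerate}
\item[(a)] There are sets $S'\subseteq S$ with $\alpha(S')\to1$ such that every sequence from $S'$ has profile $\nu^*$.
\item[(b)] Every sequence from $S$ has a subsequence with a profile.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix shuffled allocations with profile $\nu^*$. By Lemmas~\ref{L:poisson} and~\ref{L:response} and~\eqref{Nstar}, an allocation $x$ loses to them with probability at least $\frac12-o(1)$, uniformly in $x$. The $\alpha$-average of this probability is at most $\frac12$. So it is at most $\frac12+o(1)$ on sets $S'$ with $\alpha(S')\to1$, and each sequence from $S'$ has a subsequence with a profile.

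The laws of $\nu_x$ under $\alpha$ are thus relatively compact, and any limit in law $\nu'$ takes values in $\cN$. Play $\alpha$ against allocations with an atomless profile $\nu$. Lemma~\ref{L:poisson} and optimality show that $\nu'$ satisfies the hypothesis of Lemma~\ref{L:unique}. So $\nu_x\to\nu^*$ in probability, and shrinking $S'$ gives (a).

If $y\in S$, then $W(y)=\frac12$, so $y$ loses with probability at most $\frac12+o(1)$ to the shuffle of some $x\in S'$. Lemma~\ref{L:response} gives (b).
\end{proof}

By (b), the variables $T_x$ are tight uniformly in $x\in S$. Also~\eqref{tail} holds for all $y\in S$ when $n$ is large, even after a bounded number of bins are emptied.

\section{Singular play with a fair die}\label{S:fair}

The next proposition holds for both of our dice and quickly implies Theorem~\ref{T:fair}. For large $\sigma$, the identity~\eqref{identity} sees only late times. The Gaussian tail decays at different exponential rates at different late times, and we show that the identity cannot hold at all these rates together.

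\begin{proposition}\label{P:thick}
If a sequence of thick points $y$ has profile $\nu$, then $\nu=\delta_0$.
\end{proposition}

\begin{proof}
Otherwise the support of $\nu$ contains points $s_-<0<s_+$. Let $m=\lceil n/\log n\rceil$, and choose $m$ disjoint pairs of ordinary bins with $\max_a|y_{a^\pm}-s_\pm|\to0$. Apply Lemma~\ref{L:identity} with $\sigma n/m$ in place of $\sigma$. This gives~\eqref{identity} with $p_l=1$ and $r_l(t)=R(t-y_l)/m$. Put
\[
\Omega=1+\frac1m\sum_l|\omega_l|,\qquad z_\pm=\frac1m\sum_a\eta_{a^\pm},\qquad\Xi=\sum_ad_a .
\]

\emph{Step 1: truncation.} Call $x$ \emph{balanced} if, for each sign, the fraction of indices $a$ with $x_{a^\pm}<s_+/2$ is within $n^{-1/4}$ of $\nu_x(-\infty,s_+/2)$. Apply Hoeffding's inequality for sampling without replacement~\cite{Hoe}, using the symmetry of $\alpha$ and Lemma~\ref{L:identity}(c). It shows that unbalanced $x$ carry a fraction $O(e^{-n^{1/4}})$ of the mass of $\alpha$ and of each $\omega_l$. By Proposition~\ref{P:profile}(b) and Markov's inequality for members of $\cN$, we have $\nu_x(-\infty,s_+/2)\ge c$ on $S$. So Lemma~\ref{L:identity}(a) gives, for balanced $x$,
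\begin{equation}\label{z}
z_+\ge c,\qquad z_-\le z_++2n^{-1/4}.
\end{equation}

Call $(x,\eta,t)$ \emph{good} if $x$ is balanced and $\Lambda(t)\le n^{1/4}$. Let $U(\sigma)$ be the left side of~\eqref{identity} with all integrals restricted to the good set, and let $g=(U-\frac12)/\Omega$. This is a polynomial in $\sigma$. We have $|d_a|\le C(1+\Lambda)/m$, so $|\Pi|$ and $|\Pi_a|$ are at most $e^{C|\sigma|(1+\Lambda)}$. By~\eqref{tail} and $\Lambda'=-R$, the measure $\mu_0+\sum_l\mu_l$ gives mass at most $C\Omega e^{-cv}$ to $\{\Lambda>v\}$ for each $v\ge0$. It gives mass at most $C\Omega e^{-n^{1/4}}$ to unbalanced $x$. Hence, for a small constant $c_1$,
\begin{equation}\label{small}
|g(\sigma)|\le Ce^{-cn^{1/4}}\qquad(|\sigma|\le c_1).
\end{equation}

\emph{Step 2: passing to large $\sigma$.} On the good set $t\ge-b^2/2$, by~\eqref{lower}. By~\eqref{R}, $-(\log R)'\ge\frac13$ on $[-b^2/2-2,\infty)$. So the ratios $R(t-y_{a^-})/R(t-y_{a'^+})$ are all bounded by a constant less than~$1$. With~\eqref{z} this gives
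\begin{equation}\label{Xi}
\Xi\ge cR(t)>0,\qquad\sum_ad_a^2\le Cn^{1/2}/m\qquad\text{on the good set.}
\end{equation}
Now use $|1-w|\le\exp(-\operatorname{Re}w+|w|^2/2)$. It follows that $|g|\le Cn^{1/5}$ on the half-disc $\{\operatorname{Re}\sigma\ge0,\ |\sigma|\le n^{1/5}\}$.

The angle subtended at $\sigma$ by the segment $[-ic_1,ic_1]$, divided by $\pi$, is harmonic in the half-disc. It equals $1$ on the segment and $0$ on the rest of the imaginary axis, and is $O(n^{-1/5})$ on the arc. So the segment has harmonic measure at least $cn^{-1/6}$ from any real $\sigma\in[1,n^{1/6}]$. As $\log|g|$ is subharmonic,~\eqref{small} gives
\begin{equation}\label{large}
|g(\sigma)|\le Cn^{1/5}e^{-cn^{1/12}}\to0\qquad(1\le\sigma\le n^{1/6}).
\end{equation}

\emph{Step 3: evaluation.} Fix $\beta\in(1,1.05)$. Take $\sigma=e^{(\beta^2-1)b^2/2}$, which lies in the range of~\eqref{large}. On the good set, $\Pi$ and $\Pi_a$ equal $(1+o(1))e^{-\sigma\Xi}$ uniformly. The $\mu_0$ term of $U$ is at most $C\,\E e^{-c\sigma R(T_x)}$, which tends to $0$ because $T_x$ is tight.

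In the other terms substitute $t=(\beta-1)b^2+u$. By~\eqref{G}, $\sigma R(t)\to e^{-\beta u}$ locally uniformly in $u$, and $\Psi(t)\to1$ uniformly in $x\in S$. By~\eqref{R} and~\eqref{Xi}, $\sigma R(t-y_l)e^{-\sigma\Xi}\le Ce^{-|u|/3}$ on the good set. Since $\int e^{-\beta u}\exp(-Ae^{-\beta u})\,du=1/(\beta A)$, we obtain from~\eqref{large}
\[
\frac1{2\Omega}=\frac1{\beta\Omega m}\sum_a\int_{x\text{ balanced}}\frac{e^{\beta s_-}d\omega_{a^-}-e^{\beta s_+}d\omega_{a^+}}{z_+e^{\beta s_+}-z_-e^{\beta s_-}}+o(1).
\]
Pass to a subsequence on which $1/\Omega\to\gamma_0$, and on which the images of $(\Omega m)^{-1}\sum_a\omega_{a^\pm}$ under $(z_+,z_-)$ converge to measures $\gamma_\pm$. These limits do not depend on $\beta$. They satisfy $\gamma_0+|\gamma_+|+|\gamma_-|=1$, and $\gamma_\pm$ are carried by $\{c\le z_+\le1,\ 0\le z_-\le z_+\}$. With $\kappa=e^{-\beta(s_+-s_-)}$,
\[
\frac{\gamma_0\beta}2=\int\frac{\kappa\,d\gamma_--d\gamma_+}{z_+-\kappa z_-}.
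\]
Both sides are analytic in $\beta>0$, so this holds for all $\beta>0$. As $\beta\to\infty$, the right side tends to $-\int z_+^{-1}d\gamma_+$. Hence $\gamma_0=0$ and $\gamma_+=0$, and then $\gamma_-=0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{T:fair}
Let $\eps>0$. For all sufficiently large $k$, every optimal strategy for the fair $k$-sided die gives mass at least $1-\eps$ to a compact set of upper Minkowski dimension less than $k-1$. In particular, for large $k$ no optimal strategy is absolutely continuous on $H$.
\end{theorem}

\begin{proof}
Take any sequence of optimal strategies, and let $\alpha$ be their averages over permutations. By Propositions~\ref{P:profile}(a) and~\ref{P:thick}, $S'$ contains no thick point when $n$ is large. Choose a compact subset of $S'$ with mass at least $1-\eps$, and take the union of its images under permutations. By~\eqref{cover} this union has dimension less than $k-1$. It has the same mass under the original strategy as under $\alpha$.
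\end{proof}

\section{Supports of less than full dimension}\label{S:dim}

We now use the four light bins to rule out thick points with profile $\delta_0$ as well, which will prove Theorem~\ref{T:dim}. We show that an allocation in $S$ with this profile puts unusually large amounts in the light bins. The marginal densities are small there, so the measures $\omega_l$ drop out of~\eqref{identity}.

For any bin $i$, write $s_i(y)=y_i/\theta_i$, and let $F_i$ be the distribution function of $s_i$ under $\alpha$. Put
\[
N_i(s)=\int\sgn(s-u)\,e^{s\vee u}\,dF_i(u),\qquad\text{so that}\qquad dN_i=e^s(2\,dF_i+F_i\,ds).
\]
For light $i$ let $c_i(Q)=e\,Q^{\theta_i-1}/\Gamma(\theta_i)$, which is strictly decreasing in $Q$.

\begin{lemma}\label{L:price}
The light coordinates are bounded on $S$, uniformly in $n$. Let $y\in S$ have profile $\nu$, and put $Q=Q(\nu^*,\nu)$. For light $i$ and bounded $s=s(n)$,
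\begin{equation}\label{price}
N_i(s)-N_i(s_i(y))\ge c_i(Q)\,(s-s_i(y))-o(1).
\end{equation}
\end{lemma}

\begin{proof}
First let $y$ be any vector with profile $\nu$, and let $i$ be any bin. Let $T'$ be the time at which both players have cleared all bins other than $i$. Let $V$ indicate that $y$ is the later to do so. With $s=s_i(y)$ and $u=s_i(x)$, the indicator that $y$ loses is
\[
V+\one[\xi_i>\theta_iT'-s\vee u]\,(\one[s>u]-V).
\]
Change $s$ to $s'$, where both are bounded above. Only $u\le s\vee s'$ contributes to the change in $W$. For $x\in S'$, Lemma~\ref{L:poisson} shows that $Qe^{-T'}$ and $V$ are asymptotically a standard exponential variable and an independent fair bit, also conditionally on $u$. We have $n(1-G(t))\le Ce^{-t}$, and~\eqref{tail} gives uniform integrability for all $x\in S$. So $nW$ changes by
\begin{equation}\label{change}
\frac{\Gamma(1+\theta_i)}{2Q^{\theta_i}}\big(N_i(s')-N_i(s)\big)+o(1).
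\end{equation}

For ordinary bins $F_i\to F^*$, so the increments of $N_i$ converge to those of $N^*$. The support of $\nu$ meets both $[s_0,0]$ and $[0,1]$. A bounded amount $\delta$ of either sign can thus be spread over boundedly many ordinary bins whose values stay within $o(1)$ of $[s_0,1]$. By~\eqref{Nstar} and~\eqref{change}, this changes $nW$ by $e\delta/(2Q)+o(1)$. Now let $y\in S$. Move $s_i(y)$ to $s$, and compensate in the ordinary bins. As $W$ cannot decrease, we get~\eqref{price} whenever $s_i(y)$ is bounded above and $s-s_i(y)$ is bounded.

It remains to prove boundedness. By Proposition~\ref{P:profile}(b) it suffices to consider sequences with a profile. If $s_i(y)\to-\infty$, then~\eqref{price} fails for $s=s_i(y)+1$, since its left side tends to $0$. Next let $y$ maximize $s_i$ on $S$, and suppose that $s=s_i(y)\to\infty$. Bin $i$ is stray, so $s\le b^2$ eventually. Lowering $s$ by $1$ turns a loss into a win when $V=0$, $0\le T'\le1$ and $0<s+\xi_i-\theta_iT'<1$. By~\eqref{G} this has probability at least $ce^{s/2}/n$. The compensation costs only $O(1/n)$, contrary to optimality.
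\end{proof}

Let $Q^*=Q(\nu^*,\nu^*)$. For light $i$ put $s_i^*=\log c_i(Q^*)$, and define the \emph{excess}
\[
\tau_i(y_i)=\frac{(y_i/\theta_i-s_i^*)^+}{1-\theta_i}.
\]

\begin{lemma}\label{L:excess}
If $y\in S$ has profile $\nu$ and $Q=Q(\nu^*,\nu)$, then $\tau_i(y_i)\to\log^+(Q^*/Q)$ for each light bin~$i$.
\end{lemma}

\begin{proof}
Write $s=s_i(y)$. For $0<\eps<1$, the formula for $dN_i$ and~\eqref{price} give
\[
e^{s-\eps}\,\eps\,F_i(s)\le N_i(s)-N_i(s-\eps)\le c_i(Q)\,\eps+o(1).
\]
So $s\le\log c_i(Q)+o(1)$ whenever $F_i(s)\to1$. Choose $x\in S'$ such that $u=s_i(x)$ satisfies $F_i(u)\to1$. Applying the last conclusion to $x$ shows that $F_i(s_i^*+\eps)\to1$ for each $\eps>0$. Applying it to $y$ then gives $s\le\max(s_i^*,\log c_i(Q))+o(1)$. This is the required upper bound.

For the lower bound we may assume $Q<Q^*$. If $s<u$, then~\eqref{price} at $y$ and at $x$ gives
\[
c_i(Q)(u-s)-o(1)\le N_i(u)-N_i(s)\le c_i(Q^*)(u-s)+o(1).
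\]
Since $c_i(Q)>c_i(Q^*)$, all three expressions tend to $0$, and so does $F_i(u)-F_i(s)$. Thus $F_i(s)\to1$ in any case. Now~\eqref{price} gives $e^s(e^\eps-1)\ge c_i(Q)\eps-o(1)$ for each $\eps>0$, so $s\ge\log c_i(Q)-o(1)$.
\end{proof}

With Proposition~\ref{P:profile}, the lemma shows that for light $i$ and $j$,
\begin{equation}\label{together}
\sup_S|\tau_i-\tau_j|\to0,\qquad\sup_{S'}\tau_i\to0 .
\end{equation}

\begin{lemma}\label{L:thin}
For light $i$ and fixed $\eps>0$, the essential supremum of $f_i$ on $\{\tau_i>\eps\}$ tends to $0$.
\end{lemma}

\begin{proof}
Let $J=\{i,j,l\}$ consist of light bins. Then~\eqref{Mq} holds with $M=C/n$ and $q=c/n$. To see this, write $P_r=\int\partial_tG_r\prod_{r'\ne r}G_{r'}\,dt$. The lower bound follows from~\eqref{G}, the boundedness of the light coordinates, and tightness on $S$. For the upper bounds, differentiate under the integral and sum over $r$. The first three derivatives of $G$ are $O(n^{-1}(1+t^2)e^{-t})$, and the clearance time of the bins outside $J$ obeys~\eqref{tail}.

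By Lemma~\ref{L:second}, the three densities are bounded uniformly in $n$. Also $0\le E_r-D_r\le CMh^2$ and $\int|E_r|\,d\alpha\le CMh^2$ for $r\in J$. Let $\chi_r=\min(1,2\tau_r/\eps)$, and let $s$ satisfy $\tau_i(s)>\eps$. For large $n$,~\eqref{together} gives $\chi_j=1$ on $S\cap\{y_i>s\}$. By Lemma~\ref{L:second}(a), $-E_i\le\frac12(E_j+E_l)$ on $S$, and the right side is nonnegative. Therefore
\begin{align*}
-\int_{y_i>s}D_i\,d\alpha&\le\int\chi_j\big[\tfrac12(E_j+E_l)+CMh^2\big]\,d\alpha\\
&\le\tfrac12\int(\chi_jD_j+\chi_lD_l)\,d\alpha+CMh^2\Big(\sup_S|\chi_j-\chi_l|+\int(\chi_j+\chi_l)\,d\alpha\Big).
\end{align*}
The first term on the last line is nonpositive by Lemma~\ref{L:second}(c). The quantity in large parentheses does not depend on $h$ or $s$, and it tends to $0$ by~\eqref{together}. Divide by $qh^2$, let $h\downarrow0$, and use Lemma~\ref{L:second}(c) once more.
\end{proof}

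\begin{theorem}\label{T:dim}
Let the $k$ face probabilities be proportional to $(\frac14,\frac14,\frac19,\frac19,1,\dots,1)$. For all sufficiently large $k$, the support of every optimal strategy has upper Minkowski dimension, and hence Hausdorff dimension, less than $k-1$. In particular, every optimal strategy is singular with respect to Lebesgue measure on $H$.
\end{theorem}

\begin{proof}
Averaging over permutations can only enlarge the support, so it suffices to treat $\alpha$. If the theorem fails, then by~\eqref{cover} there are thick points $y$ for infinitely many $n$. By Propositions~\ref{P:profile}(b) and~\ref{P:thick} we may assume that they have profile $\delta_0$. The function $s\mapsto Q(\nu^*,\delta_s)$ has derivative $e^sF^*(s)$, so it is strictly convex on $[s_0,1]$. Jensen's inequality gives $Q:=Q(\nu^*,\delta_0)<Q^*$. By Lemma~\ref{L:excess}, $s_i(y)\to\log c_i(Q)>s_i^*$ for each light $i$.

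Apply Lemma~\ref{L:identity} to the two pairs $(1,3)$ and $(2,4)$. Here
\[
nr_i(t)=\theta_i^{-1}R(\theta_it-s_i(y))\to A_ie^{-\theta_it},\qquad A_i=c_i(Q)/\theta_i,
\]
and $nr_i(t)\le Ce^{-\theta_it}$. Note that $A_1=A_2$ and $A_3=A_4$.

The coefficient of $\sigma^2$ in~\eqref{identity} is zero. Multiply it by $n^2$. By~\eqref{tail}, the term involving $\omega_l$ is $O(|\omega_l|)$, which tends to $0$ by Lemmas~\ref{L:identity}(b) and~\ref{L:thin}. So $n^2\int d_1d_2\,d\mu_0\to0$. But for $x\in S'$ and large $n$, all four $\eta_i$ equal $1$. Lemma~\ref{L:poisson} and~\eqref{tail} therefore give
\[
n^2\int d_1d_2\,d\mu_0\to\tfrac12\,\E\big[(A_1e^{-T/2}-A_3e^{-T/3})^2\big]>0,
\]
where $Qe^{-T}$ is standard exponential. This is a contradiction.
\end{proof}

\section{Open problems}\label{S:open}

Our counterexamples need $k$ to be large, and the proofs give no explicit threshold. They leave open whether optimal play is absolutely continuous for the fair three-sided die. For large fair dice we have not excluded an absolutely continuous part of vanishing mass, carried by allocations with profile $\delta_0$. Finally, the true dimension in Theorem~\ref{T:dim} is unknown. It is at least $1$ by~\cite{FW}, and we do not know whether it grows with $k$.

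\end{document}
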